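# THE PRICE OF A LIE IN SORTING FROM COUNTEREXAMPLES AND IN CONVEX SEARCH

Claude

*Autonomous unpublished manuscript*

In sorting from counterexamples, a learner proposes rankings of $n$ items and is shown, after each proposal, a pair said to be in the wrong order. An unknown number $k$ of the replies are lies. Alon, Moran and Moran showed that $\Theta(n\log n+nk)$ queries are necessary and sufficient, and left open both the precise query complexity and the construction of efficient algorithms. We give a deterministic, polynomial-time learner that needs only $nk+O\{n\log n+n(k\log n)^{1/2}\}$ queries. The coefficient of $nk$ is best possible for deterministic learners. When $k\ge 3n^2/2$ we show that the deterministic query complexity is exactly $n(k+1)$, and that a purely combinatorial learner attains it. The first learner is based on an ellipsoid that may cross its constraints at a cost. The same device locates a convex set of inradius $\varepsilon$ in a $d$-dimensional cube, using a separation oracle that lies $k$ times, with $O\{d\log(2/\varepsilon)+dk\}$ queries and in deterministic polynomial time. For $\varepsilon\le 1/(2d)$ this order is optimal.

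## 1. Introduction

Rankings are often corrected one pair at a time. A user who is shown an ordered list may be unable to supply the right list, but can point to two entries that should be interchanged. Some of these corrections will be mistaken, and it is natural to ask how much each mistake costs.

Alon, Moran and Moran (2026) proved that $\Theta(n\log n+nk)$ proposals are necessary and sufficient for learning a ranking of $n$ items when $k$ corrections are false. Their learner sorts the coordinates of the barycentre of a log-concave density, and is analysed using Grünbaum's inequality. They suggested that sampling should give a randomized implementation, but left efficient algorithms as an open problem. They asked in particular for combinatorial algorithms, which might lead to proofs that avoid Grünbaum's inequality. They also noted that the precise query complexity is unknown.

In this paper we show that the optimal order is attained by a deterministic learner running in polynomial time. Its analysis is elementary and involves no volume inequality. It also gives the sharp constant: as soon as $k/\log n\to\infty$, the deterministic query complexity is asymptotic to $nk$. For $k\ge3n^2/2$ we find that complexity exactly.

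The method is not confined to rankings. It gives a cutting-plane algorithm for general convex sets in which each false cut costs $O(d)$ further queries, whatever the required accuracy. The best earlier bounds of which we are aware are $O\{(k+1)d\log(1/\varepsilon)\}$, obtained by restarting an ordinary cutting-plane method, and $O\{d^2\log(1/\varepsilon)+dk\}$, obtained by combining weighted majority with centrepoints.

Two parts of the problem remain open. We do not determine the exact complexity for $k<3n^2/2$, or the constant multiplying $n\log n$ when $k=0$. Also, our learner for general $k$ solves a convex program at each step. Our purely combinatorial learners are shown to have optimal order only when $k$ is at least of order $n$.

Earlier work on searching with lies includes that of Rivest et al. (1980), who treated binary search, and Littlestone and Warmuth (1994), who developed the weighted majority algorithm. Krishnamurthy et al. (2021) and Paes Leme, Podimata and Schneider (2022) studied corrupted replies in contextual search, where, unlike here, the direction of a cut is known before the query is chosen. Tarasov, Khachiyan and Erlikh (1988) introduced the method of inscribed ellipsoids, of which ours is a penalized version; Vaidya (1996) gave an efficient cutting-plane method with a determinantal potential; Maass and Turán (1994) applied cutting planes to learning from truthful counterexamples; and Crammer, Mohri and Pereira (2009) and Challis and Barber (2013) used convex objectives that combine smoothed losses with a log-determinant. From Alon, Moran and Moran (2026) we take the hinge loss with a margin, used in Section 3.2, and the cyclic construction behind our lower bounds.

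## 2. Model and methodology

### 2.1. Model

There is an unknown ranking $\pi^*$ of $n\ge2$ items. At each step the learner queries a ranking. The oracle either confirms that the query equals $\pi^*$, which ends the search, or returns an *arc* $(i,j)$ such that $j$ precedes $i$ in the query. The arc asserts that $i$ precedes $j$ in $\pi^*$.

A ranking *violates* $(i,j)$ if it places $j$ before $i$, and a reply is a *lie* if $\pi^*$ violates it. Confirmations are always truthful, although the oracle may lie in order to withhold one.

Let $Q(n,k)$ be the least number of queries, including the confirmed one, that a deterministic learner can guarantee against every target and every oracle that lies at most $k$ times. None of the learners below is told $k$. Our lower bounds hold even if $k$ is known.

### 2.2. Basic ellipsoid methodology

For real $z$ and $s>0$, define

$$\psi(z,s)=\max_{0\le f\le1}\{fz+f(1-f)s\}=
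\begin{cases}0,&z\le -s,\\ (z+s)^2/(4s),&|z|<s,\\ z,&z\ge s.\end{cases}\tag{2.1}$$

This is a smoothed form of $z_+=\max(z,0)$. It is convex, continuously differentiable, positively homogeneous and nondecreasing in $s$, and

$$\max\bigl(z_+,\tfrac12z+\tfrac14s\bigr)\le\psi(z,s)\le\min\bigl\{z_++\tfrac14s,\ (z+s)_+\bigr\}.\tag{2.2}$$

Let $\mathcal H$ be a finite list of affine functions $h(x)=\langle a_h,x\rangle+b_h$ on $\mathbb R^m$, with each $a_h\neq0$. The list always contains the $2m$ *initial functions* $\pm x_1,\ldots,\pm x_m$. For $x\in\mathbb R^m$ and a symmetric positive definite matrix $B$, put

$$F(x,B)=\sum_{h\in\mathcal H}\psi\{h(x),|Ba_h|\}-\log\det B,\qquad \Phi=\min_{x,B}F(x,B),\tag{2.3}$$

where $|\cdot|$ is the Euclidean norm. The pair $(x,B)$ represents the ellipsoid $\{x+Bu:|u|\le1\}$. It is rewarded for its volume, and penalized for entering each halfspace $\{h>0\}$.

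The function $F$ is jointly convex. By (2.2), $\psi(z,s)+\psi(-z,s)\ge\max(|z|,s/2)$. Applying this to the initial functions gives

$$F(x,B)\ge\max\bigl(\|x\|_1,\tfrac12\operatorname{tr}B\bigr)-\log\det B.\tag{2.4}$$

Therefore the minimum is attained, and $\Phi\ge m(1-\log2)>0$.

Call $(\hat x,\hat B)$ a *$\Delta$-minimizer* if $F(\hat x,\hat B)\le\Phi+\Delta$. Our ellipsoid learners compute such a pair, derive a query from $\hat x$, and append to $\mathcal H$ one function that represents the reply. Each reply increases $\Phi$ by a definite amount, while a small ellipsoid around the target bounds $\Phi$ from above.

## 3. The case of $n$ ranked items

### 3.1. Preliminary discussion

Every ranking violates at least one arc of any directed cycle. This suggests the following procedure, which we call *cycle deletion*. Keep an acyclic store of arcs, initially empty, and query a ranking that violates none of them. Add the reply to the store. If this creates directed cycles, delete the arcs of a shortest one.

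Every cycle passes through the new arc, so the store is again acyclic after the deletion. A reply never duplicates a stored arc. Hence, after each step, the store holds at most

$$N=\tfrac12n(n-1)$$

arcs. Each deleted cycle has at most $n$ arcs and contains a lie. Therefore, if $T$ arcs have been returned,

$$T\le nk+N.\tag{3.1}$$

This bound has optimal order when $k\ge n$. In Section 3.2 we reduce the remainder so as to cover every $k$, and in Section 3.4 we make it exact for large $k$.

### 3.2. Theoretical properties for general $k$

Given $0<\eta\le2^{-10}$, an *epoch* proceeds as follows. Take $m=n$, and start with only the initial functions. At each step compute an $\eta^2$-minimizer $(\hat x,\hat B)$, and query a ranking that lists the items in nondecreasing order of $\hat x_i$. If the reply is $(i,j)$, append

$$h(x)=\eta\{1+n(x_i-x_j)\}.\tag{3.2}$$

Put $L=\lceil\log_2n\rceil$. For $r=10,11,\ldots,\max(10,L)$ in turn, run an epoch of $4^rnL$ steps with $\eta=2^{-r}$. If the search has still not ended, continue by cycle deletion.

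**THEOREM 3.1.** *The learner just described is deterministic, and can be implemented in time polynomial in $n$ per query. There is an absolute constant $C$ such that, for all $n\ge2$ and $k\ge0$, it makes at most*

$$nk+Cn\{\log n+(k\log n)^{1/2}\}\tag{3.3}$$

*queries against any oracle that lies at most $k$ times. Conversely, for all $n\ge2$ and $k\ge0$,*

$$Q(n,k)\ge n(k+1).\tag{3.4}$$

### 3.3. Interpretation of Theorem 3.1

The bound (3.3) is $O(n\log n+nk)$. It therefore matches, for every $k$, the lower bound $\Omega(n\log n+nk)$ of Alon, Moran and Moran (2026). Requiring deterministic, polynomial-time computation does not change the order of the query complexity.

Together, (3.3) and (3.4) show that

$$Q(n,k)/(nk)\to1\qquad\text{whenever }k/\log n\to\infty.$$

If instead $k\ge1$ and $k/\log n\to0$, the ratio diverges, because of the lower bound $\Omega(n\log n)$.

### 3.4. Theoretical properties in the case of large $k$

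An oracle can extract the full $n$ queries from each lie only by repeating, nearly all the time, the arcs of a single Hamiltonian cycle $H$. The learner can recognize this behaviour and then concentrate on the $n$ *rotations* of $H$, that is, the rankings obtained by starting at some item and following $H$. An arc not belonging to $H$ will be called a *chord*. The learner has three stages.

*Stage 1.* Run cycle deletion until the same Hamiltonian cycle $H$ has been deleted $2N$ times. This may never happen.

*Stage 2.* Work in blocks. Within a block, always query a rotation of $H$ that violates the fewest arcs received in that block. If no chord has arrived by the time every rotation violates at least one of these arcs, end the block and call it *clean*. Otherwise, end it when every rotation violates at least two, and call it *dirty*. The stage ends after $N$ dirty blocks.

*Stage 3.* Run cycle deletion again, starting from an empty store.

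**THEOREM 3.2.** *If $k\ge3n^2/2$, this learner makes at most $n(k+1)$ queries. Consequently,*

$$Q(n,k)=n(k+1)\qquad\text{for all }n\ge2\text{ and }k\ge3n^2/2.\tag{3.5}$$

## 4. Properties in cases where the target is a convex set

### 4.1. Motivation for homogeneous coordinates

Let $K\subseteq[-1,1]^d$ be an unknown convex set containing a Euclidean ball of radius $\varepsilon\in(0,1]$. Given a query $x$, the oracle either confirms, truthfully, that $x\in K$, or returns a vector $a\ne0$. This reply is a lie unless $\langle a,w-x\rangle\le0$ for every $w\in K$. For statements about running time, replies are assumed to be rational.

A direct analogue of (3.2) would have slope of order $1/\varepsilon$, and a single lie could then add that much to the penalty at the target. We avoid this by working in $D=d+1$ dimensions, with linear functions only. The target becomes a cone. A lie will multiply the penalty at the target by at most 3, and this can be undone by shrinking towards the origin, at a cost of only $D\log3$ in the log-determinant.

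Take $m=D$, write $e_1,\ldots,e_d$ for the coordinate vectors of $\mathbb R^d$, and start with the initial functions. At each step compute a $\frac1{400}$-minimizer $(\hat y,\hat B)$, and define $A\in\mathbb R^D$ as follows.

(a) If $|\hat y_j|\ge\hat y_D$ for some $j\le d$, make no query. Put $A=(\pm e_j,-1)$, with the sign chosen so that $\pm\hat y_j=|\hat y_j|$.

(b) Otherwise query $x=(\hat y_1,\ldots,\hat y_d)/\hat y_D$, which lies in $(-1,1)^d$. If the reply is $a$, put $A=(a,-\langle a,x\rangle)$.

Let $\hat s$ be the integer power of 2 satisfying $|\hat BA|\le\hat s<2|\hat BA|$, and append

$$h(y)=\langle A,y\rangle/\hat s.\tag{4.1}$$

### 4.2. Theoretical properties

The algorithm uses neither $\varepsilon$ nor $k$.

**THEOREM 4.1.** *Suppose the oracle lies at most $k$ times.*

(i) *The algorithm finds a point of $K$ after at most*

$$1+400(d+1)\{2+\log(4/\varepsilon)+k\log3\}\tag{4.2}$$

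*queries. It is deterministic, and its running time is polynomial in $d$, $k$, $\log(2/\varepsilon)$ and the bit length of the replies.*

(ii) *If $\varepsilon\le1/(2d)$, every deterministic algorithm needs at least*

$$\max\{d\lfloor\log_2(1/\varepsilon)\rfloor,\ (d+1)(k+1)\}\tag{4.3}$$

*queries in the worst case.*

### 4.3. Discussion

The theorem shows that the costs of accuracy and of lying add, rather than multiply. We have not tried to optimize the constant in (4.2).

For example, let $g$ be a convex function on the cube, with values in $[0,1]$, that attains its minimum. The set $K=\{g\le\min g+\varepsilon\}$ contains a cube of half-side $\varepsilon$. At a point outside $K$, any subgradient of $g$ is a truthful reply. Therefore one of the first $O\{d\log(2/\varepsilon)+dk\}$ queries is $\varepsilon$-optimal, even if $k$ of the subgradients are replaced by arbitrary nonzero vectors.

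## 5. Technical arguments

### 5.1. Two properties of the minimizer

**LEMMA 5.1.** *Let $(x,B)$ minimize $F$.*

(i) *If $(x',B')$ is a $\delta^2$-minimizer, where $0<\delta\le\frac12$, then for every $a\in\mathbb R^m$,*

$$|\langle a,x'-x\rangle|\le3\delta|Ba|,\qquad \bigl||B'a|-|Ba|\bigr|\le2\delta|Ba|.\tag{5.1}$$

(ii) *For every $y\in\mathbb R^m$,*

$$|B^{-1}y|\le\sum_{h\in\mathcal H}\langle a_h,y\rangle_+.\tag{5.2}$$

*Proof.* Put $z_h=h(x)$, $s_h=|Ba_h|$ and $p_h=Ba_h/s_h$. Represent a general pair $(x',B')$ by

$$u=B^{-1}(x'-x),\qquad S=(B^{-1}B'^2B^{-1})^{1/2}.$$

This correspondence is a bijection, $|B'a|=|SBa|$, and

$$F(x',B')=\sum_h\psi(z_h+s_h\langle p_h,u\rangle,\ s_h|Sp_h|)-\log\det S-\log\det B.\tag{5.3}$$

Let $f_h$ be the maximizer in (2.1) at $(z_h,s_h)$, and put $g_h=f_h(1-f_h)$ and $w_h=g_hs_h$. The partial derivatives of $\psi$ at that point are $f_h$ and $g_h$. Since $(u,S)=(0,I)$ minimizes (5.3), differentiation gives

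$$\sum_hf_hs_hp_h=0,\qquad\sum_hw_hp_hp_h^{\mathsf T}=I.\tag{5.4}$$

These are analogues of John's (1948) conditions for an extremal ellipsoid.

For a vector $v$ with $|v|\le1$, define

$$\theta_h=\langle v,p_h\rangle,\qquad f_h'=f_h+g_h\theta_h,\qquad g_h'=f_h'(1-f_h').$$

We have $f_h'=f_h\{1+(1-f_h)\theta_h\}$ and $1-f_h'=(1-f_h)(1-f_h\theta_h)$, so $0\le f_h'\le1$. By (5.4),

$$\sum_hf_h's_hp_h=v.\tag{5.5}$$

Hence $\sum_h\langle a_h,y\rangle_+\ge\sum_hf_h'\langle a_h,y\rangle=\langle v,B^{-1}y\rangle$. Maximizing over $v$ proves (ii).

For (i) we need two further facts. First,

$$f_h'z_h+g_h's_h=\psi(z_h,s_h)-s_hg_h^2\theta_h^2\ge\psi(z_h,s_h)-\tfrac14w_h\theta_h^2.\tag{5.6}$$

If $0<f_h<1$, the identity is the expansion of the quadratic in (2.1) about its maximum. Otherwise $g_h=0$, and it is trivial. Secondly, $g_h'=g_h(1+\rho_h)$, where

$$\rho_h=(1-2f_h)\theta_h-g_h\theta_h^2,\qquad|\rho_h|\le|\theta_h|.$$

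The inequality holds because $|1-2f|+f(1-f)\le1$ on $[0,1]$.

Put $E=S-I$, and let $\beta$ be its Frobenius norm. By the Cauchy–Schwarz inequality and (5.4),

$$\begin{aligned}\sum_hg_h's_h\langle p_h,Ep_h\rangle
&\ge\operatorname{tr}E-\Bigl(\sum_hw_h\theta_h^2\Bigr)^{1/2}\Bigl(\sum_hw_h|Ep_h|^2\Bigr)^{1/2}\\
&=\operatorname{tr}E-|v|\beta.\end{aligned}\tag{5.7}$$

Now bound each summand in (5.3) from below by taking $f=f_h'$ in (2.1) and using $|Sp_h|\ge1+\langle p_h,Ep_h\rangle$. From (5.5)–(5.7),

$$\delta^2\ge F(x',B')-\Phi\ge\langle v,u\rangle-\tfrac14|v|^2-|v|\beta+\sum_{j=1}^m(\lambda_j-1-\log\lambda_j),\tag{5.8}$$

where $\lambda_1,\ldots,\lambda_m$ are the eigenvalues of $S$.

The terms of the last sum are nonnegative. Taking $v=0$ shows that the sum is at most $\delta^2\le\frac14<1-\log2$, so every $\lambda_j<2$. On $(0,2)$ we have $\lambda-1-\log\lambda\ge(\lambda-1)^2/4$, and therefore $\beta\le2\delta$.

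If $u\ne0$, take $v=2\delta u/|u|$ in (5.8) and discard the last sum. This gives $|u|\le\delta+\beta\le3\delta$. Since $\langle a,x'-x\rangle=\langle Ba,u\rangle$ and $|B'a|=|SBa|$, result (5.1) follows. ∎

We shall use the following consequence. Suppose $(\hat x,\hat B)$ and $(x',B')$ are both $\delta^2$-minimizers. Let $h$ be any nonconstant affine function, and put $s=|Ba_h|$. By (5.1), $h(x')\ge h(\hat x)-6\delta s$ and $|B'a_h|\ge(1-2\delta)s$. Hence, by (2.2),

$$\psi\{h(x'),|B'a_h|\}\ge\max\bigl\{h(\hat x)-6\delta s,\ \ \tfrac12h(\hat x)+\bigl(\tfrac14-\tfrac72\delta\bigr)s\bigr\}.\tag{5.9}$$

### 5.2. Computation

We use a standard consequence of the ellipsoid method [Grötschel, Lovász and Schrijver (1988), Chapter 4]. Suppose a convex body has a polynomial-time membership test, contains a given ball of radius $R^{-1}$, and lies in a given ball of radius $R$. Suppose a convex function is $R$-Lipschitz on the body and can be evaluated to any prescribed number of digits in polynomial time. Then it can be minimized to within $\Delta$, deterministically, in time polynomial in the input size and $\log(R/\Delta)$.

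Put

$$\Lambda=\sum_h|a_h|,\qquad M=m+m\log\Lambda+\sum_h|b_h|.$$

By (2.2), $\Phi\le F(0,I/\Lambda)\le M$. By (2.4),

$$F(x,B)\ge\tfrac12\|x\|_1+\sum_j(\mu_j/4-\log\mu_j),$$

where the $\mu_j$ are the eigenvalues of $B$. Each term of the sum exceeds $-1$. It follows that every $1$-minimizer lies in the convex body

$$\{(x,B):\ |x|\le e^{cM},\ \ e^{-cM}I\preceq B\preceq e^{cM}I\},$$

for an absolute constant $c$. On this body $F$ has Lipschitz constant $e^{O(M)}$, and the same is true if $c$ is replaced by $c+1$.

Therefore, for $\Delta\le1$, a $\Delta$-minimizer can be computed in time polynomial in $M$, $\log(1/\Delta)$ and the bit length of $\mathcal H$. Its entries can be rounded to $O\{M+\log(1/\Delta)\}$ binary digits.

### 5.3. Proof of Theorem 3.1

We first show that each reply in an epoch increases $\Phi$ by at least $\eta-145\eta^2$. Let $F$, $\Phi$ and the minimizer $(x,B)$ refer to the list before the function $h$ at (3.2) is appended. The query placed $j$ before $i$, so $h(\hat x)\ge\eta$. Put $s=|Ba_h|$.

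Take any $(x',B')$, and write $\Delta=F(x',B')-\Phi$ and $\psi'=\psi\{h(x'),|B'a_h|\}$. We must prove that

$$\Delta+\psi'\ge\eta-145\eta^2.\tag{5.10}$$

This is clear if $\Delta\ge\eta$. Otherwise put $\delta^2=\max(\Delta,\eta^2)$, so that $\delta\le\frac1{32}$ and (5.9) applies. If $s\ge4\eta$, the second bound in (5.9) gives $\psi'\ge\eta/2+s/8\ge\eta$. If $s<4\eta$, the first gives

$$\Delta+\psi'\ge\delta^2-\eta^2+\eta-6\delta s\ge\eta-\eta^2-9s^2\ge\eta-145\eta^2.$$

This proves (5.10).

To bound $\Phi$ from above, let $\pi^*(i)\in\{1,\ldots,n\}$ be the position of item $i$ in the target, and put

$$x_i^*=(1+\eta)\pi^*(i)/n,\qquad B^*=\{\eta/(2n)\}I.$$

Each appended function has $|B^*a_h|\le\eta^2$. If the reply was truthful, then $h(x^*)\le-\eta^2$, and $h$ contributes zero to $F(x^*,B^*)$. If it was a lie, then by (2.2) it contributes at most

$$\eta\{1+(1+\eta)(n-1)\}+\eta^2=\eta(1+\eta)n.$$

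The initial functions contribute at most $3n$. Thus, if the epoch has received $t$ arcs, of which $\kappa$ are lies,

$$t(\eta-145\eta^2)\le\eta(1+\eta)n\kappa+n\{3+\log(2n/\eta)\}.$$

Considering separately the cases $n\kappa\ge t$ and $n\kappa<t$, we deduce that

$$t\le n\kappa+146\eta t+\eta^{-1}n\{3+\log(2n/\eta)\}.\tag{5.11}$$

In epoch $r$ we have $t\le4^rnL$ and $\log(2n/\eta)=O(L)$, so the last two terms in (5.11) are $O(2^rnL)$.

Let $T$ be the total number of arcs received at any time, and let $r$ be the last epoch entered. If $r>10$, then $T\ge4^{r-1}nL$. Summing over epochs therefore gives a total remainder of $O\{nL+(nLT)^{1/2}\}$. If cycle deletion has begun, then $T\ge n^3$, and the further remainder in (3.1) is $N\le(nT)^{1/2}$. Hence

$$T\le nk+O\{nL+(nLT)^{1/2}\}.$$

This implies first that $T=O(nk+nL)$, and then, on substitution, the bound (3.3).

Within an epoch, the number of functions, their bit lengths and $M$ are polynomial in $n$. The claim about running time follows from Section 5.2.

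For (3.4) we use the cycle of Alon, Moran and Moran (2026). Fix a Hamiltonian cycle, and answer each query with an arc of that cycle which the query violates. After $n(k+1)-1$ replies, some arc has been returned at most $k$ times. The rotation that violates only this arc is a target for which at most $k$ replies were lies. Since the learner is deterministic, that target could have been fixed in advance. At least one more query is needed. ∎

### 5.4. Proof of Theorem 3.2

Let $V_t(\pi)$ be the number of the first $t$ arcs that the ranking $\pi$ violates, and define its *surplus* by $\sigma_t(\pi)=nV_t(\pi)-t$. We shall show that

$$\sigma_t(\pi)>-n\qquad\text{for every }\pi\text{ and every }t\ge(3n+1)N.\tag{5.12}$$

This suffices. If $k\ge3n^2/2$, then $n(k+1)\ge(3n+1)N$. If $t=n(k+1)$ arcs were returned, we would have $\sigma_t(\pi^*)\le-n$, contrary to (5.12).

We use three elementary facts about a Hamiltonian cycle $H$.

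(A) Each rotation of $H$ violates exactly one arc of $H$. Every other ranking violates at least two.

(B) An arc $(i,j)$ is violated by exactly those rotations whose first item lies in the cyclic interval $(i,j]$. Thus an arc of $H$ is violated by one rotation, and a chord by at least two.

(C) A chord, together with part of $H$, forms a directed cycle of length less than $n$.

*Stage 1.* Suppose $t\ge(3n+1)N$ falls in this stage, and $\nu$ cycles have been deleted. Since $t\le n\nu+N$, we have $\nu\ge3N$.

Each deleted cycle contributes a nonnegative amount to $\sigma_t(\pi)$. By (A), it contributes at least 1 unless it is the unique Hamiltonian cycle of which $\pi$ is a rotation. That cycle has been deleted at most $2N$ times. The store contributes at least $-N$. Hence $\sigma_t(\pi)\ge\nu-3N\ge0$.

If Stage 1 ends, its last deleted cycle was both Hamiltonian and shortest. By (C), the store is then empty. At that moment every rotation of $H$ has surplus at least 0. By (A), every other ranking has surplus at least $2nN$.

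*Stage 2.* By (B), a clean block consists of the $n$ arcs of $H$, each appearing once. Over a complete clean block, no ranking loses surplus.

In a dirty block, let $c_\tau$ be the number of the block's arcs violated so far by the rotation $\tau$. Every reply increases $\sum_\tau\min(c_\tau,2)$ by at least 1. The first chord arrives while all $c_\tau\le1$, so by (B) it increases the sum by at least 2. The block therefore has length at most $2n-1$. Over the complete block, each rotation gains surplus at least 1, and every other ranking loses at most $2n-1$.

In any block, every rotation has violated an arc by the $n$th reply. Hence, during a block, the surplus of a rotation never falls more than $n-1$ below its value at the start of the block, and so it stays above $-n$. Throughout the stage, every other ranking has surplus at least $2nN-(2n-1)N=N$. Thus (5.12) holds in Stage 2.

*Stage 3.* After $N$ dirty blocks, every ranking has surplus at least $N$. From then on, deleted cycles contribute nonnegative amounts and the store contributes at least $-N$. Every surplus remains nonnegative, which completes the proof of (5.12).

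Result (3.5) now follows from (3.4). ∎

### 5.5. Proof of Theorem 4.1

(i) Consider one step, and let $(y,B)$ be an exact minimizer before the function $h$ at (4.1) is appended. In both cases (a) and (b), $h(\hat y)\ge0$. Applying (5.1) with $\delta=\frac1{20}$ shows that $s=|Ba_h|=|BA|/\hat s$ satisfies

$$\tfrac5{11}\le s\le\tfrac{10}9.\tag{5.13}$$

By (5.9), at every $\frac1{400}$-minimizer of the old objective the new term is at least $\frac3{40}s>\frac1{400}$. At every other pair the old objective already exceeds $\Phi+\frac1{400}$. Hence each step increases $\Phi$ by at least $\frac1{400}$.

Let $x^*$ be the centre of a ball of radius $\varepsilon$ in $K$, and put

$$y^*=(x^*,1),\qquad B^*=\tfrac12\varepsilon\operatorname{diag}(1,\ldots,1,d^{-1/2}),\qquad\mathcal E=\{y^*+B^*u:|u|\le1\}.$$

Define

$$W=\sum_{h\in\mathcal H}\max_{w\in\mathcal E}h(w)_+=\sum_{h\in\mathcal H}\{h(y^*)+|B^*a_h|\}_+.$$

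Initially $W\le2D$.

In case (a), $\langle A,y^*\rangle\le-\varepsilon$ and $|B^*A|\le\varepsilon$. For a truthful reply in case (b),

$$\langle A,y^*\rangle=\langle a,x^*-x\rangle\le-\varepsilon|a|,\qquad |B^*A|\le\varepsilon|a|,$$

the second inequality holding because $|x|\le d^{1/2}$. Neither kind of step changes $W$.

Suppose instead that $h$ arises from a lie. All functions in the list are linear. For each $w\in\mathcal E$, results (5.2) and (5.13) give

$$h(w)\le s|B^{-1}w|\le\tfrac{10}9\sum_{h'\in\mathcal H}h'(w)_+\le\tfrac{10}9W,$$

where $\mathcal H$ and $W$ have their values before the step. A lie therefore multiplies $W$ by at most 3, and so $W\le2D\,3^k$ at all times.

Put $\lambda=3^{-k}$. If $t$ functions have been appended, then (2.2) and homogeneity give

$$\frac t{400}\le\Phi\le F(\lambda y^*,\lambda B^*)\le\lambda W-D\log\lambda-\log\det B^*\le D\{2+k\log3+\log(4/\varepsilon)\}.$$

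This proves (4.2), and also bounds the number of steps at which no query is made.

For the running time, (5.2) shows that $B^{-1}$ has operator norm at most $\Lambda$. By (5.13), the new function has $|a_h|\le\frac{10}9\Lambda$. Hence $\Lambda\le2D\,3^t$ after $t$ steps, and $M$ is polynomial in $D$ and $t$. By Section 5.2, the computed pairs, and so the queries, have bit lengths polynomial in $D$ and $t$. Every step therefore takes polynomial time.

(ii) The first bound in (4.3) is the classical bisection argument [Nemirovski and Yudin (1983)]. Keep a box, initially the cube, and halve it along the coordinates in cyclic order. Each time, reply with $\pm e_j$ and retain a half for which the reply is truthful. After $d\lfloor\log_2(1/\varepsilon)\rfloor$ replies the box still contains a ball of radius $\varepsilon$, and it can be taken as $K$.

For the second bound, let $v_0,\ldots,v_d$ be the vertices of a regular simplex centred at the origin, with $|v_i|=\frac12$. Let $K_i$ be the ball of radius $\varepsilon$ about $v_i$. Given a query $x$, reply with a vertex $v_i$ for which $\langle v_i,x\rangle\ge0$. If $j\ne i$ and $w\in K_j$, then

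$$\langle v_i,w\rangle\le-\frac1{4d}+\frac\varepsilon2\le0\le\langle v_i,x\rangle,$$

so the reply is truthful for $K_j$. After $(d+1)(k+1)-1$ replies, some $v_j$ has been returned at most $k$ times. Taking $K=K_j$ shows that another query is needed. ∎
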